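\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\bq}{\mathbf q}
\newcommand{\bn}{\mathbf n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}

\title{A short proof of uniqueness and stability in fluorescence ultrasound
modulated optical tomography in the diffusive regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the hybrid inverse problem of fluorescence ultrasound modulated
optical tomography (fUMOT) in the diffusive regime. A theorem of Li, Yang and
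Zhong states that, for a known background medium and under certain sign and
spectral conditions, the absorption coefficient and the quantum efficiency of
the fluorophores are uniquely and stably determined by the data. We give a short
proof. It treats all the sign cases together, needs no solvability theory for
nonlinear equations, and obtains $L^1$ Lipschitz stability of the absorption
coefficient from a single test function.
\end{abstract}

\section{Introduction}

Fluorescent markers absorb light at one frequency and emit it at another. They
provide strong contrast in tissue, but multiple scattering blurs the images that
can be formed from boundary measurements. In fUMOT, the optical experiment is
repeated while ultrasound perturbs the medium. The response of the measurements
to this perturbation gives access to the optical field inside the tissue.

We use the model of Li, Yang and Zhong~\cite{LYZ}, which builds
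on~\cite{BS10,RZ}. In a domain $\Omega\subset\bbR^d$, $d=2,3$, the excitation
and emission photon densities $u_\epsilon$ and $w_\epsilon$ solve
\begin{align}
-\nabla\cdot D_x^\epsilon\nabla u_\epsilon
 +(\sigma_{x,a}^\epsilon+\sigma_{x,f}^\epsilon)u_\epsilon&=0
 &&\text{in }\Omega, & u_\epsilon&=g\ \text{ on }\partial\Omega,\label{eq:u}\\
-\nabla\cdot D_m^\epsilon\nabla w_\epsilon+\sigma_{m,a}^\epsilon w_\epsilon
 &=\eta\,\sigma_{x,f}^\epsilon u_\epsilon
 &&\text{in }\Omega, & w_\epsilon&=0\ \text{ on }\partial\Omega.\label{eq:w}
\end{align}
An acoustic wave of small amplitude $\epsilon$ and profile
$\chi=\cos(\bq\cdot\bx+\phi)$ modulates the coefficients by
\[
D_j^\epsilon=(1+\epsilon\gamma_j\chi)D_j,\qquad
\sigma_{j,a}^\epsilon=(1+\epsilon\beta_j\chi)\sigma_{j,a}\quad(j=x,m),\qquad
\sigma_{x,f}^\epsilon=(1+\epsilon\beta_f\chi)\sigma_{x,f}.
\]
The real constants $\gamma_j,\beta_j,\beta_f$, the background coefficients
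$D_j,\sigma_{j,a}$ and the source $g$ are known. One measures the currents
\[
\Lambda^\epsilon(\bq,\phi)=\big(D_x^\epsilon\partial_\bn u_\epsilon,\
D_m^\epsilon\partial_\bn w_\epsilon\big)\big|_{\partial\Omega},
\qquad \bq\in\bbR^d,\quad \phi\in\{0,\tfrac\pi2\},
\]
and seeks the absorption coefficient $\sigma_{x,f}$ and the quantum efficiency
$\eta$ of the fluorophores.

The main result of~\cite{LYZ} is that both are uniquely and stably determined by
two internal data $Q$ and $S$ computed from $\Lambda^\epsilon$ (Theorems 4.3
and 6.1 there; we use the numbering of the arXiv version). The estimate for
$\sigma_{x,f}$ reads
\begin{equation}\label{eq:LYZ}
\|\sigma_{x,f,1}-\sigma_{x,f,2}\|_{L^1(\Omega)}\le
K\big(\|Q_1-Q_2\|_{L^1(\Omega)}+\|Q_1-Q_2\|_{L^2(\Omega)}^2\big).
\end{equation}
The argument of~\cite{LYZ} first derives a semilinear equation for a power of
$u_0$ and solves it. One sign case is handled variationally, with barriers for
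positivity. The other requires regularizing a singular term, solving the
regularized problems and passing to the limit. An $H^1$ estimate then compares
two solutions. Data of the form $\sigma u^2$ are studied
in~\cite{Triki,BR,Choulli}, and the transport version of fUMOT in~\cite{LYZ2}.

Our proof rests on two observations. First, the functions to be compared come
from the linear equation~\eqref{eq:u}. They already exist, and the linear
maximum principle bounds them above and below, so the nonlinear solvability
theory can be omitted. The sign cases then merge into one monotonicity
condition. Second, a bounded test function turns this monotonicity into a
$W^{1,1}$ estimate. This gives~\eqref{eq:LYZ} without its quadratic term, and
without the largeness condition on $g$ imposed in~\cite{LYZ}.

The second observation also repairs a step in~\cite{LYZ}. There
$|\sigma_{x,f,1}-\sigma_{x,f,2}|$ is bounded pointwise by a multiple of
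$|Q_1-Q_2|+|u_{0,1}-u_{0,2}|^2+|\nabla(u_{0,1}-u_{0,2})|^2$. The reconstruction
formula varies to first order with $u_0$ and $\nabla u_0$, so it gives such a
bound only with first powers. An $H^1$ estimate then leaves
$\|Q_1-Q_2\|_{L^2(\Omega)}$ unsquared on the right, which does not
imply~\eqref{eq:LYZ}.

The internal data, the power substitution and the use of monotonicity are due
to~\cite{LYZ}. So is the Fredholm argument for $\eta$, which
follows~\cite{BS14}. A direct comparison of two solutions of the linear equation
is used in~\cite{Choulli}, for the data $\sigma u^2$ under a smallness
condition. Gradient estimates with $L^1$ data go back to
Stampacchia~\cite{Stampacchia} and, for monotone semilinear equations, to Brezis
and Strauss~\cite{BrSt}. Our test function is a normalized variant of the method
of Boccardo and Gallou\"et~\cite{BG}. The estimate we need is proved in full.

Section~\ref{sec:data} lists the assumptions and derives the internal data.
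Uniqueness and stability for $\sigma_{x,f}$ are proved in
Sections~\ref{sec:uniq} and~\ref{sec:stab}. Section~\ref{sec:alg}, which is not
used in the proof of the main result, recovers the solvability statements
of~\cite{LYZ} and gives an algorithm. Section~\ref{sec:eta} treats $\eta$.

\section{Internal data}\label{sec:data}

The following assumptions are in force, as they are in~\cite{LYZ}.
\begin{enumerate}
\item[A-1] $\Omega$ is a bounded domain with $C^2$ boundary. We choose
coordinates so that $0<x_1<\ell$ in $\Omega$.
\item[A-2] $D_x,D_m\in C^{0,1}(\overline\Omega)$, $g\in C^1(\overline\Omega)$
and $\sigma_{x,a},\sigma_{m,a},\sigma_{x,f},\eta\in L^\infty(\Omega)$. All of
these except $\eta$ lie between two positive constants $K_0$ and $K_1$.
\item[A-3] $\beta_f\ne0$, $\gamma_x+\beta_f\neq0$, and the function $Q$
in~\eqref{eq:Q} below is bounded.
\end{enumerate}
The letter $C$ denotes constants that depend only on $\Omega$, the background
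coefficients, the modulation constants, $K_0$ and $K_1$.

Fix a positive $h\in C^2(\overline\Omega)$, and define $v$ and $p$ by
\begin{align*}
-\nabla\cdot D_m\nabla v+\sigma_{m,a}v&=0&&\text{in }\Omega,
 &v&=h\ \text{ on }\partial\Omega,\\
-\nabla\cdot D_x\nabla p+(\sigma_{x,a}+\sigma_{x,f})p&=\eta\sigma_{x,f}v
 &&\text{in }\Omega, &p&=0\ \text{ on }\partial\Omega.
\end{align*}
The two internal data are
\begin{align}
Q&=\gamma_xD_x|\nabla u_0|^2+(\beta_x\sigma_{x,a}+\beta_f\sigma_{x,f})u_0^2,
\label{eq:Q}\\
S&=\gamma_mD_m\nabla w_0\cdot\nabla v+\beta_m\sigma_{m,a}w_0v
 +\gamma_xD_x\nabla p\cdot\nabla u_0\notag\\
&\qquad+(\beta_x\sigma_{x,a}+\beta_f\sigma_{x,f})pu_0
 -\beta_f\eta\sigma_{x,f}u_0v.\label{eq:S}
\end{align}
We recall why they are known. Write the bilinear forms of~\eqref{eq:u}
and~\eqref{eq:w} as $\cB_x+\epsilon\cB_x'$ and $\cB_m+\epsilon\cB_m'$. The
equations for $p$, $u_0$ and $u_\epsilon$ give
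$\int_\Omega\eta\sigma_{x,f}v(u_\epsilon-u_0)=\cB_x(p,u_\epsilon)
=-\epsilon\cB_x'(p,u_\epsilon)$. Hence, by Green's formula,
\begin{align*}
\langle D_x^\epsilon\partial_\bn u_\epsilon,g\rangle
&=\cB_x(u_0,u_0)+\epsilon\cB_x'(u_\epsilon,u_0),\\
\langle D_m^\epsilon\partial_\bn w_\epsilon,h\rangle
&=-\int_\Omega\eta\sigma_{x,f}u_0v
+\epsilon\Big(\cB_m'(w_\epsilon,v)+\cB_x'(p,u_\epsilon)
-\beta_f\int_\Omega\chi\eta\sigma_{x,f}u_\epsilon v\Big).
\end{align*}
By coercivity, $u_\epsilon\to u_0$ and $w_\epsilon\to w_0$ in $H^1(\Omega)$. The
derivatives of these two measured quantities at $\epsilon=0$ are therefore
$\int_\Omega Q\chi$ and $\int_\Omega S\chi$. As $\bq$ and $\phi$ vary, they give
the Fourier transforms of $Q$ and $S$.

We also need bounds for $u_0$. Given $B>0$, the function $E=e^{\lambda x_1}$
satisfies
\begin{equation}\label{eq:E}
1\le E\le e^{\lambda\ell},\qquad
\nabla\cdot D_x\nabla E=(\lambda^2D_x+\lambda\,\partial_1D_x)E\ge BE
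\end{equation}
once $\lambda$ is large. Take $B=2K_1$ and $\kappa=K_0e^{-\lambda\ell}$. Then
$\kappa E$ is a subsolution and $K_1$ is a supersolution of~\eqref{eq:u} at
$\epsilon=0$, so the weak maximum principle gives
\begin{equation}\label{eq:bounds}
0<\kappa\le u_0\le K_1 .
\end{equation}
In the same way, $v$ lies between two positive constants.

\section{Reconstruction of $\sigma_{x,f}$: uniqueness}\label{sec:uniq}

In the notation of~\cite{LYZ}, set $\tau=\gamma_x/\beta_f$,
$\mu=\beta_x/\beta_f-1$, $\theta=(1-\tau)/(1+\tau)$ and
\[
\Psi=u_0^{\tau+1},\qquad b=-(\tau+1)\mu\sigma_{x,a},\qquad
c=(\tau+1)\frac{Q}{\beta_f},\qquad f(\bx,z)=bz+cz^{-\theta}.
\]
By~\eqref{eq:bounds}, $\Psi$ belongs to $H^1(\Omega)$ and takes values in a
compact interval $J\subset(0,\infty)$ that does not depend on $\sigma_{x,f}$.
The definition of $Q$ reads
\begin{equation}\label{eq:Q2}
\tau D_x|\nabla u_0|^2+(\sigma_{x,a}+\sigma_{x,f})u_0^2
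=\frac{Q}{\beta_f}-\mu\sigma_{x,a}u_0^2 .
\end{equation}
Test~\eqref{eq:u} at $\epsilon=0$ with $(\tau+1)u_0^\tau\varphi$.
Using~\eqref{eq:Q2} and $u_0^{\tau-1}=\Psi^{-\theta}$, we obtain
\begin{equation}\label{eq:weak}
\int_\Omega D_x\nabla\Psi\cdot\nabla\varphi+f(\bx,\Psi)\varphi\,d\bx=0
\qquad\text{for all }\varphi\in H^1_0(\Omega)\cap L^\infty(\Omega).
\end{equation}
Our only sign hypothesis is
\begin{equation}\label{eq:sign}
b\ge0\quad\text{and}\quad\theta c\le0\qquad\text{a.e. in }\Omega.
\end{equation}
It makes $f(\bx,\cdot)$ nondecreasing on $(0,\infty)$, and it contains both
cases of~\cite{LYZ}:
\begin{center}
Case (1): $-1\ne\theta<0$, $b\ge0$, $c\ge0$;\qquad
Case (2): $\theta\ge0$, $b\ge0$, $c\le0$.
\end{center}

Let $\sigma_{x,f,1}$ and $\sigma_{x,f,2}$ be two coefficients as in A-2 and A-3.
We mark the associated quantities by the indices $1,2$, and put
$W=\Psi_1-\Psi_2\in H^1_0(\Omega)\cap L^\infty(\Omega)$.

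\begin{proposition}\label{pr:uniq}
If $c_1$ satisfies~\eqref{eq:sign} and $Q_1=Q_2$, then
$\sigma_{x,f,1}=\sigma_{x,f,2}$.
\end{proposition}

This proposition and the stability estimate come from the same inequality.

\begin{lemma}\label{lm:key}
Let $c_1$ satisfy~\eqref{eq:sign}, and let $\psi\in C^1(\bbR)$ be increasing
with $\psi(0)=0$. Then
\[
\int_\Omega\psi'(W)|\nabla W|^2\,d\bx\le
C\,\|\psi(W)\|_{L^\infty(\Omega)}\|Q_1-Q_2\|_{L^1(\Omega)}.
\]
\end{lemma}

\begin{proof}
Take $\varphi=\psi(W)$ in the two identities~\eqref{eq:weak} and subtract:
\[
\int_\Omega D_x\psi'(W)|\nabla W|^2
+\int_\Omega\big(f_1(\bx,\Psi_1)-f_1(\bx,\Psi_2)\big)\psi(W)
=\int_\Omega(c_2-c_1)\Psi_2^{-\theta}\,\psi(W).
\]
The second integral is nonnegative, since $f_1(\bx,\cdot)$ is nondecreasing and
$\psi(W)$ has the sign of $\Psi_1-\Psi_2$. It remains to use $D_x\ge K_0$ and
$\Psi_2\in J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:uniq}]
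The choice $\psi(t)=t$ gives $W=0$. Thus $u_{0,1}=u_{0,2}$,
and~\eqref{eq:Q2} gives the claim.
\end{proof}

\section{Reconstruction of $\sigma_{x,f}$: stability}\label{sec:stab}

For stability we choose a bounded $\psi$, scaled to the size of $W$.

\begin{lemma}\label{lm:W11}
If $c_1$ satisfies~\eqref{eq:sign}, then
$\|W\|_{W^{1,1}(\Omega)}\le C\|Q_1-Q_2\|_{L^1(\Omega)}$.
\end{lemma}

\begin{proof}
Let $N=\|\nabla W\|_{L^1(\Omega)}$. Since $d\le3$, the Sobolev inequality for
$W^{1,1}_0(\Omega)$ gives $\|W\|_{L^{3/2}(\Omega)}\le CN$. It therefore suffices
to bound $N$, and we may assume $N>0$. Put
\[
\psi(t)=\int_0^{t/N}\frac{ds}{1+|s|^{3/2}} .
\]
Then $|\psi|\le3$ and
\[
\int_\Omega\frac{d\bx}{\psi'(W)}=N\int_\Omega\big(1+|W/N|^{3/2}\big)\,d\bx\le CN.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lm:key},
\[
N^2\le\int_\Omega\psi'(W)|\nabla W|^2\,d\bx\,\int_\Omega\frac{d\bx}{\psi'(W)}
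\le CN\,\|Q_1-Q_2\|_{L^1(\Omega)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sigma}
Let $c_1$ satisfy~\eqref{eq:sign}, as it does in Case (1) and in Case (2), and
let $|Q_1|,|Q_2|\le M$. Then
\[
\|\sigma_{x,f,1}-\sigma_{x,f,2}\|_{L^1(\Omega)}\le K\|Q_1-Q_2\|_{L^1(\Omega)},
\]
where $K$ depends only on $M$ and on the quantities that determine $C$. In
particular, \eqref{eq:LYZ} holds.
\end{theorem}

\begin{proof}
In terms of $\Psi$, identity~\eqref{eq:Q2} becomes
\begin{equation}\label{eq:formula}
\sigma_{x,f}=\frac{Q}{\beta_f\Psi^{1+\theta}}
-\frac{\tau D_x}{(\tau+1)^2}\,\frac{|\nabla\Psi|^2}{\Psi^2}
-(\mu+1)\sigma_{x,a}.
\end{equation}
If $\tau=0$, the gradient does not appear. If $\tau\ne0$, the formula itself
bounds $|\nabla\Psi_i|$ in terms of $M$, because all its other terms are
bounded. In both cases the right side is a Lipschitz function of
$(Q,\Psi,\nabla\Psi)$ on the relevant range, uniformly in $\bx$. Hence
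\[
|\sigma_{x,f,1}-\sigma_{x,f,2}|\le K'\big(|Q_1-Q_2|+|W|+|\nabla W|\big)
\quad\text{a.e. in }\Omega.
\]
Integrate and apply Lemma~\ref{lm:W11}.
\end{proof}

\begin{remark}\label{rm:M}
One value of $M$, determined by the known quantities, serves for all
$\sigma_{x,f}$. To see this, recall the following consequence
of~\cite[Theorems 8.16, 8.33 and 8.34]{GT}. If $D$ is Lipschitz and positive on
$\overline\Omega$, $F\in L^\infty(\Omega)$ and $k\in C^2(\overline\Omega)$, then
the weak solution of $\nabla\cdot D\nabla y=F$, $y|_{\partial\Omega}=k$,
satisfies
\begin{equation}\label{eq:reg}
\|y\|_{C^1(\overline\Omega)}\le
C_{\Omega,D}\big(\|F\|_{L^\infty(\Omega)}+\|k\|_{C^2(\overline\Omega)}\big).
\end{equation}
Let $u_*$ be the solution $u_0$ for $\sigma_{x,f}\equiv K_1$.
By~\eqref{eq:bounds} and~\eqref{eq:reg}, $|\nabla(u_0-u_*)|\le C$ for every
$\sigma_{x,f}$. So A-3 implies that $\gamma_x\nabla u_*$ is bounded, and then
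$|Q|\le C(1+\|\gamma_x\nabla u_*\|_{L^\infty(\Omega)}^2)$.
\end{remark}

\section{Reconstruction of $\sigma_{x,f}$: algorithm}\label{sec:alg}

With $G=g^{\tau+1}$, identity~\eqref{eq:weak} says that $\Psi$ is a weak
solution of
\begin{equation}\label{eq:semi}
\nabla\cdot D_x\nabla\Psi=f(\bx,\Psi)\ \text{ in }\Omega,\qquad
\Psi=G\ \text{ on }\partial\Omega.
\end{equation}
Propositions 3.2 and 3.5 of~\cite{LYZ} solve this problem for arbitrary bounded
$b$ and $c$ of the appropriate signs. Although we did not need them, both follow
from one standard truncation argument.

\begin{proposition}\label{pr:exist}
Let $b,c\in L^\infty(\Omega)$. Problem~\eqref{eq:semi} has exactly one
nonnegative weak solution in Case (1), and exactly one positive weak solution in
Case (2). In Case (1), $\sup_\Omega\Psi=\max_{\partial\Omega}G$. The solution is
bounded away from zero if $\theta<-1$ or $\theta\ge0$. The same is true for
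$-1<\theta<0$ if $g$ exceeds a suitable constant $g_0$ on $\partial\Omega$.
\end{proposition}

\begin{proof}
For any nondecreasing nonlinearity, a subsolution $y$ lies below a supersolution
$y'$ if it does so on $\partial\Omega$: test the difference with
$\min\{(y-y')^+,1\}$. This proves uniqueness.

Take $E$ from~\eqref{eq:E} with $B=1+\|b\|_{L^\infty}+\|c\|_{L^\infty}$. The
inequality $f(\bx,z)\le Bz$ holds for $0<z\le1$ if $\theta<-1$ or $\theta\ge0$,
and for $z\ge1$ if $-1<\theta<0$. Hence $\underline\Psi=sE$ is a subsolution,
lying below $G$ on $\partial\Omega$, for the following choices of $s$. If
$\theta<-1$ or $\theta\ge0$, take $s>0$ small. If $-1<\theta<0$, take $s=1$ when
$g>g_0:=e^{\lambda\ell/(\tau+1)}$ on $\partial\Omega$, and $s=0$ otherwise.

In Case (1), the constant $\overline\Psi=\max_{\partial\Omega}G$ is a
supersolution. In Case (2) we have $f(\bx,z)\ge-B$ for $z\ge1$, so
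$\overline\Psi=R-E$ is a supersolution when $R\ge E+\max\{1,G\}$ in $\Omega$.

Let $T$ be the projection of $\bbR$ onto the smallest closed interval containing
the values of both barriers. The function $f(\bx,Tz)$ is bounded, and it is
continuous and nondecreasing in $z$. The functional
\[
y\mapsto\int_\Omega\Big(\tfrac12D_x|\nabla y|^2
+\int_0^{y}f(\bx,Tz)\,dz\Big)d\bx
\]
is thus convex, continuous and coercive on $G+H^1_0(\Omega)$. Its minimizer
$\Psi$ solves $\nabla\cdot D_x\nabla\Psi=f(\bx,T\Psi)$. Comparison gives
$\underline\Psi\le\Psi\le\overline\Psi$. So $T\Psi=\Psi$, and all the assertions
follow.
\end{proof}

Now let $Q$ be the data of a coefficient $\sigma_{x,f}$, and
assume~\eqref{eq:sign}. Let $T$ be the projection onto $J$, and choose $L>0$
with $\partial_zf\le L$ on $\Omega\times J$. Starting from $\Psi^{(0)}=G$, solve
the linear problems
\[
(-\nabla\cdot D_x\nabla+L)\Psi^{(n+1)}=L\Psi^{(n)}-f(\bx,T\Psi^{(n)})
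\ \text{ in }\Omega,\qquad\Psi^{(n+1)}=G\ \text{ on }\partial\Omega.
\]
This is a classical shifted iteration; see~\cite{Slodicka} and the related
schemes in~\cite{LYZ}.

\begin{theorem}\label{thm:alg}
The sequence $\Psi^{(n)}$ converges geometrically in $H^1(\Omega)$ to
$\Psi=u_0^{\tau+1}$, which determines $\sigma_{x,f}$ by~\eqref{eq:formula}.
\end{theorem}

\begin{proof}
The map $z\mapsto Lz-f(\bx,Tz)$ is $L$-Lipschitz, and $T\Psi=\Psi$. Testing the
equation for $e_{n+1}=\Psi^{(n+1)}-\Psi$ with $e_{n+1}$ gives
\[
\int_\Omega D_x|\nabla e_{n+1}|^2\,d\bx+L\|e_{n+1}\|_{L^2}^2
\le L\|e_n\|_{L^2}\|e_{n+1}\|_{L^2}.
\]
Hence $\|e_{n+1}\|_{L^2}\le\frac{L}{L+\lambda_1}\|e_n\|_{L^2}$, where
$\lambda_1>0$ is the first Dirichlet eigenvalue of $-\nabla\cdot D_x\nabla$. The
displayed inequality then gives the same rate for the gradients.
\end{proof}

\section{Reconstruction of $\eta$}\label{sec:eta}

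Once $\sigma_{x,f}$ is known, so is $u_0$. The functions $w_0=:\cT_0\eta$ and
$p=:\cT_1\eta$ depend linearly on $\eta$, and~\eqref{eq:S} takes the form
$S=\cA\eta$. Here $\cA=\cA_0+\cK$, with
\begin{align*}
\cA_0\eta&=-\beta_f\sigma_{x,f}u_0v\,\eta,\\
\cK\eta&=(\gamma_mD_m\nabla v\cdot\nabla+\beta_m\sigma_{m,a}v)\cT_0\eta
+\big(\gamma_xD_x\nabla u_0\cdot\nabla
+(\beta_x\sigma_{x,a}+\beta_f\sigma_{x,f})u_0\big)\cT_1\eta.
\end{align*}
The spectral hypothesis below is the one made in~\cite{LYZ}.

\begin{theorem}\label{thm:eta}
If $0$ is not an eigenvalue of $\cA$ on $L^2(\Omega)$, then $S$ determines
$\eta$. The data $S_1,S_2$ of two coefficients $\eta_1,\eta_2$ satisfy
\[
\|\eta_1-\eta_2\|_{L^2(\Omega)}\le\|\cA^{-1}\|\,\|S_1-S_2\|_{L^2(\Omega)},
\qquad\|\cA^{-1}\|<\infty.
\]
\end{theorem}

\begin{proof}
The operators $\cT_0,\cT_1:L^2(\Omega)\to H^1_0(\Omega)$ factor through the
compact inclusion $L^2(\Omega)\subset H^{-1}(\Omega)$, so they are compact. The
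coefficients in $\cK$ are bounded: $\gamma_x\nabla u_0$ by A-3, and $\nabla v$
by~\eqref{eq:reg}. Hence $\cK$ is compact on $L^2(\Omega)$. The multiplication
operator $\cA_0$ is invertible, because $\beta_f\ne0$ and $\sigma_{x,f}$, $u_0$
and $v$ lie between positive constants. By the Fredholm alternative, the
injective operator $\cA$ has a bounded inverse.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:sigma} and~\ref{thm:eta} give the uniqueness and stability
theorem of~\cite{LYZ} for $\sigma_{x,f}$ and $\eta$, with no additional
hypotheses. The nonlinear part of the proof consists of the
bounds~\eqref{eq:bounds}, the identity~\eqref{eq:weak} and one test function.
Solvability of the semilinear equation is a separate matter, and plays no role
in either uniqueness or stability.

\end{document}
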